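\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal functional calculus estimates for Tadmor--Ritt and Kreiss operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible power-bound for Tadmor--Ritt operators with resolvent constant $K$ in dimension $N\le\infty$. Up to an additive multiple of $K$, it equals $\frac{K}{\pi}\log\min\{K,N\}$, for Banach spaces as well as for Hilbert spaces. Thus the logarithm in Bakaev's bound cannot be removed, and the factor $N$ of the Kreiss Matrix Theorem becomes $\frac1\pi\log N$. This settles two questions of Schwenninger. More generally, consider the condition $\|(zI-T)^{-1}\|\le K/\dist(z,E)$, $|z|>1$, for an arbitrary closed subset $E$ of the unit circle. We find, up to absolute constants, the optimal bound for the polynomial calculus on Banach spaces, jointly in $E$, $K$, $N$ and the frequency band.
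\end{abstract}

\maketitle

\section{Introduction}

An error in the starting value of a linear scheme
\[
x_{n}=Tx_{n-1}+r_{n},\quad n\geq1,
\]
is multiplied by $T^{n}$ after $n$ steps. The stability constant of the scheme is therefore the \textit{power-bound}
\[
Pb(T)=\sup\nolimits_{n\geq0}\|T^{n}\|.
\]
In practice it is usually the resolvent $R(z,T)=(zI-T)^{-1}$ that can be estimated. Moreover, both the size of $T$ and the constant in the resolvent estimate may grow when the discretization is refined. One therefore needs to know how much is lost, in terms of these two quantities, in passing from the resolvent to the powers or to other polynomials of $T$. This paper determines the loss for the Kreiss condition, for the Tadmor--Ritt condition, and for the scale of conditions between them.

Throughout, $T$ is a bounded operator on a complex Banach space $X$, $\D$ is the open unit disc, $\T=\partial\D$, and $\|\cdot\|_{\infty}$ is the supremum norm on $\D$. Unless we say otherwise, the constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ are absolute.

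\subsection{Tadmor--Ritt and Kreiss operators}
\begin{definition}
Let $E\subset\T$ be closed and nonempty, and let $d(z)=\dist(z,E)$. If $\sigma(T)\subset\overline{\D}$, put
\[
C_{E}(T)=\sup\nolimits_{|z|>1}d(z)\,\|R(z,T)\|,
\]
and otherwise put $C_E(T)=\infty$. The operator $T$ is \textit{Tadmor--Ritt} if $C(T):=C_{\{1\}}(T)$ is finite, and \textit{Kreiss} if $C_{\T}(T)$ is finite.
\end{definition}

Note that $1\le C_{\T}(T)\le C_{E}(T)$. The Kreiss Matrix Theorem \cite{Kreiss}, in the form due to LeVeque and Trefethen \cite{LT} and Spijker \cite{Spijker}, states that
\begin{equation}\label{eq:KMT}
Pb(T)\le e\,C_{\T}(T)\,N\qquad\text{if }\dim X=N .
\end{equation}
Its sharpness is studied in \cite{LT,Kraaijevanger,STW}. Stronger resolvent conditions which give slower growth are considered in \cite{SS}.

The condition $C(T)<\infty$ goes back to Ritt \cite{Ritt} and Tadmor \cite{Tadmor}. It implies power-boundedness in any dimension \cite{Komatsu,Lyubich,NZ}. El-Fallah and Ransford \cite{EFR} introduced the condition $C_E(T)<\infty$ and found the extremal rate of growth in $n$ of $\|T^n\|$ under it. For finite $E$ they proved
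\begin{equation}\label{eq:EFR}
Pb(T)\le \tfrac e2\, C_{E}(T)^{2}\,\#E .
\end{equation}
For $E=\{1\}$, Bakaev \cite{Bakaev} lowered the quadratic dependence to
\begin{equation}\label{eq:Bakaev}
Pb(T)\lesssim C(T)\bigl(1+\log C(T)\bigr).
\end{equation}
To our knowledge this has remained the best bound, see e.g.\ \cite[Section 2.1]{Badea}.

For the functional calculus, let $H^{\infty}[m,n]$ be the span of $z^{m},\dots,z^{n}$, and put
\[
C(T,m,n)=\sup\left\{\|p(T)\|:p\in H^{\infty}[m,n],\ \|p\|_{\infty}\le1\right\}.
\]
Thus $C(T,n,n)=\|T^{n}\|$. Since $C(T,1,n)\le C(T,0,n)\le1+2C(T,1,n)$, we always assume that $1\le m\le n$. Vitse \cite{Vitse04,VitseBand} showed that for Tadmor--Ritt operators $C(T,m,n)$ grows at most logarithmically in $n/m$, and that this rate occurs. Schwenninger \cite{Sch} improved her dependence on $C(T)$ and obtained
\begin{equation}\label{eq:Sch}
C(T,m,n)\lesssim C(T)\left(1+\log C(T)+\log\tfrac nm\right).
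\end{equation}
In \cite[Section 5]{Sch} he left the following two questions open.
\begin{enumerate}[label=(\Alph*),leftmargin=30pt]
\item\label{QA} Can \eqref{eq:Bakaev} be replaced by a bound which is linear in $C(T)$?
\item\label{QB} Does $Pb(T)\le C(T)g(N)$ hold in dimension $N$ with some $g(N)=o(N)$?
\end{enumerate}

\subsection{Main results}
For $K\ge1$ and $N\in\N\cup\{\infty\}$, let $P(K,N)$ be the supremum of $Pb(T)$ over all operators with $C(T)\le K$ on Banach spaces of dimension at most $N$. Let $P^{H}(K,N)$ be the corresponding supremum over Hilbert spaces.

\begin{theorem}\label{thmA}
For all $K\geq 1$ and $N\in\N\cup\{\infty\}$,
\[
\frac K\pi\log\min\{K,N\}-2K\ \le\ P^{H}(K,N)\ \le\ P(K,N)\ \le\ \frac K\pi\log\min\{K,N\}+5K .
\]
\end{theorem}

Hence the answer to \ref{QA} is no, even for matrices with the spectral norm. The answer to \ref{QB} is yes, and the best function is $g(N)=\frac1\pi\log N+O(1)$.

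Our second theorem treats all sets $E$ and all bands $[m,n]$. Let $\delta(\theta)$ be the distance from $e^{i\theta}$ to $E$, measured along $\T$. Identifying $\T$ with $\mathbb{R}/2\pi\mathbb{Z}$, put
\[
E_{t}=\{\theta:\delta(\theta)\le t\},\qquad u(t)=|E_{t}|,\qquad \Psi(t)=\int_{E_{t}}\frac{d\theta}{\delta(\theta)+1/n}.
\]
Let $\tau$ be the largest $t\in[\frac1m,\frac Km]$ with $m\,u(t)\le N$, and let $\tau=\frac1m$ if there is no such $t$. Define
\[
\Phi=\Phi(E,K,N,m,n)=\min\{N,\Psi(\tau)\}.
\]
Finally, let $\mathcal{C}_{E}(K,N,m,n)$ be the supremum of $C(T,m,n)$ over all operators with $C_{E}(T)\le K$ on Banach spaces of dimension at most $N$. Define $\mathcal{C}_{E}^{H}$ in the same way with Hilbert spaces.

\begin{theorem}\label{thmB}
Let $E\subset\T$ be closed and nonempty, $K\ge2$, $2\le N\le\infty$ and $1\le m\le n$. Then
\[
\mathcal{C}_{E}(K,N,m,n)\asymp K\Phi\qquad\text{and}\qquad \mathcal{C}^{H}_{E}(K,N,m,n)\gtrsim K\min\{\Phi,K\}.
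\]
\end{theorem}

The constants do not depend on $E$. For $E=\T$ we have $\Phi=\min\{N,2\pi n\}$, which recovers the order in \eqref{eq:KMT}. For $E=\{1\}$ we obtain the optimal form of \eqref{eq:Sch},
\begin{equation}\label{eq:Rittcase}
\mathcal{C}_{\{1\}}(K,N,m,n)\asymp K\min\left\{N,\ 1+\log\min\{K,N,m\}+\log\tfrac nm\right\}.
\end{equation}
For every set $E$ of $q$ points we obtain the optimal form of \eqref{eq:EFR},
\begin{equation}\label{eq:finitecase}
\sup_{n}\ \mathcal{C}_{E}(K,N,n,n)\asymp K\min\left\{N,\ q\log\left(2+\min\{K,N/q\}\right)\right\}.
\end{equation}
This formula passes from the bound of Theorem \ref{thmA} at $q=1$ to the Kreiss Matrix Theorem at $q\ge N$.

The upper bounds are proved in Section \ref{sec:upper}. The lower bounds, which are the main part of the paper, follow in Sections \ref{sec:Hilbert} and \ref{sec:general}. In Section \ref{sec:further} we derive \eqref{eq:Rittcase} and \eqref{eq:finitecase}. There we also show that the order in Theorem \ref{thmA} is attained on \textit{every} Banach space, and we find the sharp asymptotic bound for analytic semigroups.

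\subsection{Properties of the sets $E_t$}
If $C_E(T)$ is finite, then $\T\setminus E$ lies in the resolvent set of $T$, and the resolvent estimate extends to it by continuity. We also need some elementary facts about $E$.

\begin{lemma}\label{lem:geom}
The following assertions hold.
\begin{enumerate}[label=(\roman*)]
\item\label{g1} $\frac13\left(|\rho-1|+\delta(\theta)\right)\le d(\rho e^{i\theta})\le|\rho-1|+\delta(\theta)$ for $\rho\ge\frac12$.
\item\label{g2} For $t>0$, the set $\{\delta>t\}$ is a union of at most $u(t)/(2t)$ arcs, and the integral of $\delta^{-2}$ over it is at most $u(t)/t^{2}$.
\item\label{g3} $\Psi(\tau)\ge u(\tau)/(2\tau)$, and $\Psi(t/c)\ge\Psi(t)/c$ for $c\geq1$.
\item\label{g4} If $\tau<K/m$, then $m\,u(\tau)\ge N$. If $\tau>1/m$, then $m\,u(\tau)\le N$.
\item\label{g5} If $K$ is replaced by $K/c$, where $1\le c\le K$, then $\Phi$ decreases at most by the factor $c$.
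\end{enumerate}
\end{lemma}
\begin{proof}
Assertion \ref{g1} follows from the triangle inequality and the identity $|\rho e^{i\theta}-\xi|^{2}=(\rho-1)^{2}+\rho|e^{i\theta}-\xi|^{2}$ for $\xi\in\T$.

Let $\nu(t)$ be the number of components $G$ of $\T\setminus E$ with $|G|>2t$. Then
\[
u(t)=|E|+\sum\nolimits_{G}\min\{|G|,2t\},\qquad \Psi(t)=n|E|+\int_{0}^{t}\frac{2\nu(s)}{s+1/n}\,ds .
\]
The set $\{\delta>t\}$ consists of $\nu(t)\le u(t)/(2t)$ arcs, and each contributes at most $2/t$ to the integral of $\delta^{-2}$. This is \ref{g2}. Since $\nu$ is nonincreasing, $\Psi$ is concave. Together with $\tau\ge1/n$ this gives \ref{g3}. Assertion \ref{g4} holds because $u$ is continuous. In \ref{g5}, $\tau$ decreases at most by the factor $c$, so \ref{g3} applies.
\end{proof}

\section{Functional calculus estimates}\label{sec:upper}

We estimate the Riesz--Dunford integral directly near $E$, as in \cite{Bakaev,Sch}. Away from $E$ we integrate by parts, as in \cite{LT}. For the second step we need a local form of Spijker's lemma \cite{Spijker}. The proof is the usual one.

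\begin{lemma}\label{lem:Spijker}
Let $F=q_{1}/q_{2}$ with polynomials $q_1,q_2$ of degree at most $N$. Let $U$ be a finite union of arcs of a circle $|z|=\rho$, and assume that $q_2\ne0$ and $|F|\le b$ on $U$. Then
\[
\int_{U}|F'(z)|\,|dz|\le2\pi Nb .
\]
\end{lemma}
\begin{proof}
Put $F_{\varphi}(\theta)=\re\left(e^{i\varphi}F(\rho e^{i\theta})\right)$. After multiplication by $|q_2|^2$, the equation $F_\varphi=c$ becomes a trigonometric equation of degree at most $N$. So $F_{\varphi}$ is either constant or takes each value at most $2N$ times. Its values on $U$ lie in $[-b,b]$, so its variation over $U$ is at most $4Nb$. Now integrate over $\varphi$ and use $\int_{0}^{2\pi}|\re(e^{i\varphi}v)|\,d\varphi=4|v|$.
\end{proof}

For the rest of this section, fix $p\in H^{\infty}[m,n]$ with $\|p\|_{\infty}\le1$ and unit vectors $x\in X$, $x'\in X^{*}$. Put
\[
F(z)=\langle R(z,T)x,x'\rangle,\qquad Q(z)=z\int_{0}^{1}p(sz)\,ds .
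\]
Then $F'(z)=-\langle R(z,T)^{2}x,x'\rangle$ and $Q'=p$. If $\dim X\le N<\infty$, then $F$ has the form required in Lemma \ref{lem:Spijker}. By the Schwarz lemma, $|p(z)|\le|z|^{m}$ on $\D$, so $\|Q\|_{\infty}\le1/m$. The maximum principle outside $\D$ then gives
\begin{equation}\label{eq:Bernstein}
|p(z)|\le e,\qquad |Q(z)|\le 4/m\qquad\text{for }|z|\le1+1/n .
\end{equation}

\begin{theorem}\label{thm:upperRitt}
Let $C(T)\le K$ and $\dim X\le N$, and put $L=\min\{K,N,m\}$. Then
\[
C(T,m,n)\le\frac K\pi\log\frac{Ln}{m}+5K .
\]
\end{theorem}
\begin{proof}
We estimate $\langle p(T)x,x'\rangle=\frac1{2\pi i}\int_{\Gamma}pF\,dz$, where $\Gamma$ is the boundary of the set $\D\cup\{|z-1|<\frac1n\}$. By \eqref{eq:Bernstein}, the arc on $|z-1|=\frac1n$ contributes at most $eK$.

Choose $\theta_{0},\theta_{1}\in(0,\pi)$ with $|1-e^{i\theta_{0}}|=1/n$ and $|1-e^{i\theta_{1}}|=L/m$. Note that $\frac14|1-e^{i\theta}|\le\tan\frac\theta4\le\frac12|1-e^{i\theta}|$ on $[0,\pi]$. The two arcs $\theta_{0}\le|\theta|\le\theta_{1}$ of $\T$ therefore contribute at most
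\[
\frac K\pi\int_{\theta_{0}}^{\theta_{1}}\frac{d\theta}{2\sin(\theta/2)}=\frac K\pi\log\frac{\tan(\theta_{1}/4)}{\tan(\theta_{0}/4)}\le\frac K\pi\log\frac{2Ln}{m}.
\]

On the remaining arc $U$ we have $|F|\le Km/L$. If $L=m$, then $U$ contributes at most $K$. If $L=N$, then $\int_{U}|F'||dz|\le2\pi Km$ by Lemma \ref{lem:Spijker}. If $L=K$, then
\[
\int_{U}|F'||dz|\le K^{2}\int_{\theta_{1}}^{2\pi-\theta_{1}}\frac{d\theta}{4\sin^{2}(\theta/2)}=K^{2}\cot\frac{\theta_{1}}2\le2Km .
\]
In these last two cases, integration by parts shows that $U$ contributes at most $\frac{1}{2\pi m}\left(2Km+2\pi Km\right)$. The assertion follows since $e+1+\frac{1+\log2}{\pi}<5$.
\end{proof}

The case $m=n$ gives the upper bound in Theorem \ref{thmA}. The next result is the upper bound in Theorem \ref{thmB}.

\begin{theorem}\label{thm:upper}
If $C_{E}(T)\le K$ and $\dim X\le N$, then $C(T,m,n)\lesssim K\Phi$.
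\end{theorem}
\begin{proof}
Vitse \cite{VitseKreiss} proved that $\|p(T)\|\le\frac{16}{\pi}C_{\T}(T)\,N\,\|p\|_{\infty}$ for every polynomial $p$ whenever $\dim X\le N$. So it suffices to show that $C(T,m,n)\lesssim K\Psi(\tau)$.

We integrate $pF$ over the circle $z=(1+\frac1n)e^{i\theta}$. By Lemma \ref{lem:geom}\ref{g1}, on this circle
\[
|F|\le\frac{3K}{\delta+1/n},\qquad |F'|\le\frac{9K^{2}}{\delta^{2}} .
\]
Hence the part $\theta\in E_{\tau}$ contributes $O(K\Psi(\tau))$.

The rest $U$ consists of at most $u(\tau)/(2\tau)$ arcs, on which $|F|\le3K/\tau$. Integration by parts, \eqref{eq:Bernstein} and $m\tau\ge1$ yield
\[
\left|\int_{U}pF\,dz\right|\lesssim K\frac{u(\tau)}{\tau}+\frac1m\int_{U}|F'|\,|dz| .
\]
If $\tau=K/m$, then by Lemma \ref{lem:geom}\ref{g2} the last term is $\lesssim K^{2}u(\tau)/(m\tau^{2})=Ku(\tau)/\tau$. If $\tau<K/m$, then $N\le m\,u(\tau)$, and by Lemma \ref{lem:Spijker} the last term is $\lesssim NK/(m\tau)\le Ku(\tau)/\tau$. Lemma \ref{lem:geom}\ref{g3} completes the proof.
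\end{proof}

\section{Sharpness of the power-bound -- Hilbert space}\label{sec:Hilbert}

With $w=1/z$ we have
\[
(z-1)R(z,T)=(1-w)(I-wT)^{-1},
\]
and $T^{n}$ is the sum of the first $n+1$ Taylor coefficients of this function. For scalar functions bounded by $1$ on $\D$, Landau \cite{Landau} showed that such a sum can be as large as $\frac1\pi\log n$. His argument rests on taking a square root of $(1-w)^{-1}$. We will place a nearly extremal function in the corner of a nilpotent matrix. A square root will serve to keep all other entries of the resolvent small.

Let $D_{j}(w)=1+w+\dots+w^{j-1}$. The Fourier series of $|\sin\theta|$ gives the identity
\[
\frac1{|1-w|}=\frac4\pi\sum_{j=1}^{\infty}\frac{|D_{j}(w)|^{2}}{4j^{2}-1},\qquad w\in\T\setminus\{1\},
\]
which is familiar from Szeg\H{o}'s formula for the Lebesgue constants \cite{Szego}. Fix $\ell\ge2$ and keep only the terms with $2\le j\le\ell$:
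\begin{equation}\label{eq:g}
g(w)=\frac4\pi\sum_{j=2}^{\ell}\frac{|D_{j}(w)|^{2}}{4j^{2}-1},\qquad \hat g(k)=\frac4\pi\sum_{j=2}^{\ell}\frac{(j-|k|)_{+}}{4j^{2}-1}.
\end{equation}
This is a nonnegative trigonometric polynomial of degree $\ell-1$. Since the term $j=1$ was omitted, with $\gamma=\frac4{3\pi}$ we have
\begin{equation}\label{eq:gest}
|1-w|\,g(w)\le1-\gamma|1-w|\quad(w\in\T),\qquad \frac1\pi\log\frac{\ell+1}2\le\hat g(0)\le\log\ell .
\end{equation}
By the Fej\'er--Riesz theorem, $g=|\kappa|^{2}$ on $\T$ for a polynomial $\kappa$ of degree at most $\ell-1$.

Put $M=2\ell-1$. Let $Y$ be the span of $1,\zeta,\dots,\zeta^{M-1}$ in $L^{2}(\T)$, with normalized measure, and let $\Pi$ be the orthogonal projection onto $Y$. Define
\[
Sf=\Pi(\zeta f),\qquad x=\kappa,\qquad y=\zeta^{\ell-1}\kappa,\qquad V(w)=(I-wS)^{-1}=\sum_{k=0}^{M-1}w^{k}S^{k}.
\]
For $k\ge0$ we have $S^{k}f=\Pi(\zeta^{k}f)$ and $S^{*k}f=\Pi(\bar\zeta^{k}f)$. Hence
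\begin{equation}\label{eq:moments}
\langle S^{k}x,y\rangle=\hat g(k-\ell+1),\qquad \langle S^{k}x,x\rangle=\langle S^{*k}y,y\rangle=\hat g(k).
\end{equation}

\begin{lemma}\label{lem:V}
For $w\in\T\setminus\{1\}$ and $t=|1-w|$,
\[
\|V(w)\|\le M,\qquad|\langle V(w)x,y\rangle|=g(w),\qquad \|V(w)x\|^{2},\ \|V(w)^{*}y\|^{2}\le\frac{4M}{t}.
\]
\end{lemma}
\begin{proof}
The first claim holds because $S$ is a contraction. The second follows from \eqref{eq:moments}, which gives $\langle V(w)x,y\rangle=w^{\ell-1}g(w)$.

For the third, note that $V(w)x=\Pi\left(D_{M}(w\zeta)x\right)$ and $V(w)^{*}y=\Pi\bigl(\overline{D_{M}(w\zeta)}\,y\bigr)$. So both squared norms are at most $\int_{\T}g(\zeta)|D_{M}(w\zeta)|^{2}$. For every $\zeta\in\T$, one of $|1-\zeta|$ and $|1-w\zeta|$ is at least $t/2$. Also $|D_{j}(\zeta)|\le\min\{j,2/|1-\zeta|\}$ and $\int_{\T}|D_{j}|^{2}=j$. Therefore, for $j\le\ell\le M$,
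\[
\int_{\T}|D_{j}(\zeta)|^{2}|D_{M}(w\zeta)|^{2}\le M\min\left\{j^{2},\frac{32}{t^{2}}\right\}.
\]
Since $j^{2}/(4j^{2}-1)\le\frac4{15}$ for $j\ge2$, we conclude that
\[
\int_{\T}g(\zeta)|D_{M}(w\zeta)|^{2}\le\frac{16M}{15\pi}\int_{0}^{\infty}\min\left\{1,\frac{32}{t^{2}s^{2}}\right\}ds=\frac{32\sqrt{32}}{15\pi}\,\frac Mt\le\frac{4M}{t}.\qedhere
\]
\end{proof}

Write $y^{*}=\langle\,\cdot\,,y\rangle$. For $a>0$, define a nilpotent operator on the $(2\ell+1)$-dimensional Hilbert space $\C\oplus Y\oplus\C$ by
\[
T_{\ell,a}=\begin{pmatrix}0&\sqrt a\,y^{*}&0\\0&S&\sqrt a\,x\\0&0&0\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:res}
(I-wT_{\ell,a})^{-1}=\begin{pmatrix}1&\sqrt a\,w\,y^{*}V(w)&aw^{2}\langle V(w)x,y\rangle\\0&V(w)&\sqrt a\,w\,V(w)x\\0&0&1\end{pmatrix}.
\end{equation}
By \eqref{eq:moments},
\begin{equation}\label{eq:corner}
\text{the upper right entry of $T_{\ell,a}^{k}$ equals }a\,\hat g(k-\ell-1)\qquad(k\ge0).
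\end{equation}

\begin{theorem}\label{thm:example}
If $a\ge12M$, then
\[
C(T_{\ell,a})\le a+2\qquad\text{and}\qquad\bigl\|T_{\ell,a}^{\ell+1}\bigr\|\ge\frac a\pi\log\frac{\ell+1}{2}.
\]
\end{theorem}
\begin{proof}
The second estimate follows from \eqref{eq:corner} and \eqref{eq:gest}.

The function $(1-w)(I-wT_{\ell,a})^{-1}$ is a polynomial in $w$, so it suffices to bound it for $w\in\T\setminus\{1\}$. Put $t=|1-w|\le2$. The two diagonal entries $1$ in \eqref{eq:res} contribute at most $2$. The other four entries form an operator from $\C\oplus Y$ to $\C\oplus Y$. By Lemma \ref{lem:V} and \eqref{eq:gest}, its norm, multiplied by $t$, is at most the norm of
\[
\mathsf{M}=\begin{pmatrix}a(1-\gamma t)&2\sqrt{aMt}\\2\sqrt{aMt}&Mt\end{pmatrix}.
\]
This matrix is symmetric with nonnegative entries, so its norm is its largest eigenvalue. The matrix $aI-\mathsf{M}$ has positive diagonal entries, and its determinant is
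\[
at\bigl(\gamma(a-Mt)-4M\bigr)\ge atM(10\gamma-4)>0 .
\]
Hence $\|\mathsf{M}\|\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Only the lower bound remains. Put $L=\min\{K,N\}$. If $L<48$, the bound is negative and there is nothing to prove. Otherwise take $\ell=\lfloor L/24\rfloor$ and $a=K-2$. Then $\ell\ge2$, $2\ell+1\le N$ and $a\ge24\ell-12=12M$. Theorem \ref{thm:example} gives
\[
P^{H}(K,N)\ge\frac{K-2}{\pi}\log\frac L{48}\ge\frac K\pi\log L-2K.\qedhere
\]
\end{proof}

\section{Sharpness for general sets $E$}\label{sec:general}

In this section $E,K,N,m,n$ are as in Theorem \ref{thmB}. The extremal operators will be sums of $2\times2$ Jordan blocks, with eigenvalues placed on a Lipschitz curve above $E_{\tau/32}$. Carleson's interpolation theory was first used for lower bounds on the Tadmor--Ritt calculus by Vitse \cite{Vitse04}.

Let $0<\eta\le\frac1{2m}$ be a parameter, to be fixed in Lemma \ref{lem:poly}. The function
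\[
H(\theta)=\min\left\{8\delta(\theta)+\eta,\ \tfrac1{2m}\right\}
\]
has Lipschitz constant at most $8$. Choose a maximal family of points $\theta_{j}\in E_{\tau/32}$ such that the open arcs $A_{j}$ with centre $\theta_{j}$ and radius $H(\theta_{j})/16$ are pairwise disjoint. This family is finite and nonempty. Put
\[
h_{j}=H(\theta_{j}),\quad\delta_{j}=\delta(\theta_{j}),\quad z_{j}=(1-h_{j})e^{i\theta_{j}},\quad a_{j}=\frac{h_{j}}{h_{j}+\delta_{j}}.
\]
For every $j$, one of the following holds:
\begin{equation}\label{eq:alt}
\delta_{j}\le h_{j}/8,\qquad\text{or}\qquad h_{j}=\tfrac1{2m}\ \text{ and }\ \delta_{j}\le\tau/32\le Kh_j/16 .
\end{equation}
Since $K\ge2$, in both cases
\begin{equation}\label{eq:hj}
h_{j}+\delta_{j}\le\tfrac9{16}Kh_{j},\qquad h_{j}\asymp\min\{h_{j}+\delta_{j},\tfrac1m\}.
\end{equation}

Let $|\lambda|\ge1$ and $r>0$. If $|\lambda-z_{j}|\le r$, then $h_{j}\le r$, and the arc $A_{j}\subset\T$ lies within distance $3r$ of $\lambda$. These arcs are disjoint and have length $h_j/8$, so $\sum_{|\lambda-z_{j}|\le r}h_{j}\lesssim r$. Summing over dyadic annuli, we obtain
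\begin{equation}\label{eq:Carleson}
\sum_{|\lambda-z_{j}|\ge r}\frac{h_{j}}{|\lambda-z_{j}|^{2}}\lesssim\frac1r .
\end{equation}
The constants in \eqref{eq:hj} and \eqref{eq:Carleson} do not depend on $\eta$.

\begin{lemma}\label{lem:sums}
Let $|\lambda|>1$ and let $\J$ be any set of indices. Then $d(\lambda)\le\frac34K|\lambda-z_{j}|$ for all $j$, and
\[
\sum_{j\in\J}a_{j}h_{j}\frac{d(\lambda)}{|\lambda-z_{j}|^{2}}\lesssim1,\qquad
\sum_{j\in\J}a_{j}\frac{d(\lambda)^{2}}{|\lambda-z_{j}|^{2}}\lesssim K+\sum_{j\in\J}a_{j}.
\]
\end{lemma}
\begin{proof}
Let $\xi\in E$ be a point nearest to $z_{j}$. The map $\mu\mapsto(\mu-z_{j})^{-1}$ sends $\{|\mu|\ge1\}$ into a closed disc of radius $(1-|z_{j}|^{2})^{-1}\le\frac{2}{3h_{j}}$. Hence, by \eqref{eq:hj},
\[
\frac{d(\lambda)}{|\lambda-z_{j}|}\le\frac{|\lambda-\xi|}{|\lambda-z_{j}|}=|z_{j}-\xi|\left|\frac1{\lambda-z_{j}}-\frac1{\xi-z_{j}}\right|\le\frac{9Kh_j}{16}\cdot\frac4{3h_{j}}=\frac34K .
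\]

Put $\Delta=d(\lambda)$. The indices with $|\lambda-z_{j}|\ge\Delta/2$ contribute $O(1)$ to the first sum, by \eqref{eq:Carleson} and $a_j\le1$. They contribute at most $4\sum_{\J}a_{j}$ to the second sum.

For the remaining indices we have $h_{j}+\delta_{j}\asymp d(z_{j})\asymp\Delta$, by Lemma \ref{lem:geom}\ref{g1}. By \eqref{eq:hj}, their heights $h_{j}$ are then all comparable to $h=\min\{\Delta,\frac1m\}$. Since $|\lambda-z_{j}|\ge h_{j}\gtrsim h$, estimate \eqref{eq:Carleson} shows that the sum of $h_{j}^{2}/|\lambda-z_{j}|^{2}$ over these indices is $O(1)$. They also satisfy $a_{j}\Delta\lesssim h_{j}$ and $\Delta\lesssim Kh_{j}$. Both estimates follow.
\end{proof}

\begin{lemma}\label{lem:poly}
One can choose $\eta\lesssim1/n$ in such a way that some $p\in H^{\infty}[m,n]$ satisfies $\|p\|_{\infty}\le3$ and $h_{j}|p'(z_{j})|\gtrsim1$ for all $j$.
\end{lemma}
\begin{proof}
First let $\eta$ be arbitrary. Let $B$ be the Blaschke product with zeros $z_{j}$, and put $\rho_{ij}=|z_{i}-z_{j}|/|1-\bar z_{j}z_{i}|$. For $i\ne j$, the disjointness of the arcs gives $|z_{i}-z_{j}|\gtrsim h_{i}+h_{j}$, and hence $\rho_{ij}\gtrsim1$. Moreover, \eqref{eq:Carleson} with $\lambda=1/\bar z_{j}$ and $r=h_{j}$ yields
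\[
\sum_{i}(1-\rho_{ij}^{2})\le\sum_{i}\frac{16\,h_{i}h_{j}}{|1/\bar z_{j}-z_{i}|^{2}}\lesssim1 .
\]
Therefore $(1-|z_{j}|^{2})|B'(z_{j})|=\prod_{i\ne j}\rho_{ij}\gtrsim1$. So there is an absolute constant $\beta\in(0,1)$, independent of $\eta$, such that $h_{j}|B'(z_{j})|\ge\beta$ for all $j$.

Now put $b=2\log(32/\beta)$ and $\eta=\min\{\frac{4b}n,\frac1{2m}\}$. Note that $|z_{j}|^{m}\ge\frac12$. If $n<8bm$, then all $h_{j}$ equal $\frac1{2m}$, and $p(z)=z^{m}$ satisfies $h_{j}|p'(z_{j})|\ge\frac14$.

If $n\ge8bm$, put $k=\lceil n/4\rceil$. Then $k\eta\ge b$ and $m+2k-1\le n$. Let $q$ be the de la Vall\'ee Poussin mean of $B$ of degree at most $2k-1$. Then $\|q\|_{\infty}\le3$, and $B-q=z^{k}f$ with $\|f\|_{\infty}\le4$. Take
\[
p=z^{m}q=z^{m}B-z^{m+k}f\in H^{\infty}[m,n].
\]
Cauchy's estimate on the circle $|z-z_{j}|=h_{j}/2$ gives
\[
h_{j}\bigl|(z^{m+k}f)'(z_{j})\bigr|\le8(1-h_{j}/2)^{k}\le8e^{-b/2}=\beta/4 .
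\]
Since $B(z_{j})=0$, it follows that $h_{j}|p'(z_{j})|\ge\beta/2-\beta/4$.
\end{proof}

From now on, $\eta$ and $p$ are those of Lemma \ref{lem:poly}.

\begin{lemma}\label{lem:count}
There is a set $\J$ of at most $N/2$ indices with $\sum_{j\in\J}a_{j}\gtrsim\Phi$.
\end{lemma}
\begin{proof}
Let $\theta\in E_{\tau/32}$. By maximality, $\theta$ has distance less than $(H(\theta)+h_{j})/16$ from some $\theta_{j}$. The Lipschitz property of $H$ then gives $h_{j}/3\le H(\theta)\le3h_{j}$. So the distance is less than $h_{j}/4$, and
\[
h_{j}+\delta_{j}\le\delta(\theta)+4H(\theta)\lesssim\delta(\theta)+1/n .
\]
Integrating over $\theta$ and using Lemma \ref{lem:geom}\ref{g3}, we find
\begin{equation}\label{eq:total}
\Psi(\tau)\le32\,\Psi(\tau/32)\lesssim\sum\nolimits_{j}a_{j}.
\end{equation}
If $N=\infty$, we take all indices. So let $N<\infty$.

Call $j$ \textit{light} if $a_{j}<8/9$, that is, if $\delta_j>h_j/8$. By \eqref{eq:alt}, a light index has $h_{j}=\frac1{2m}$, and it can exist only if $\tau>1/m$. In that case $m\,u(\tau)\le N$. The arcs $A_{j}$ of the light indices are disjoint, have length $\frac1{16m}$ and lie in $E_{\tau}$. Hence there are at most $16N$ light indices.

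Let $\J$ consist of the indices of the $\lfloor N/2\rfloor$ largest numbers $a_{j}$, or of all indices if there are fewer. Note that $\lfloor N/2\rfloor\ge N/3$. If at least $\lfloor N/2\rfloor$ indices are not light, then $\sum_{\J}a_{j}\gtrsim N$. Otherwise there are at most $17N$ indices altogether. Then $\sum_{\J}a_{j}\ge\frac1{51}\sum_{j}a_{j}$, and \eqref{eq:total} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
In view of Theorem \ref{thm:upper}, we only have to prove the lower bounds. Let $\J$ be as in Lemma \ref{lem:count}.

\smallskip
\textit{Banach spaces.} Let $X=\ell^{\infty}(\J)\oplus\ell^{1}(\J)$ with the norm $\|v\|_{\ell^\infty}+\|w\|_{\ell^1}$. Then $\dim X\le N$. With $Z=\diag(z_{j})$, $\Omega=\diag(a_{j}h_{j})$ and $\varepsilon>0$, define
\[
T(v,w)=(Zv,\ Zw+\varepsilon K\Omega v).
\]
For $f$ holomorphic near the points $z_{j}$ we have
\[
f(T)(v,w)=\bigl(f(Z)v,\ f(Z)w+\varepsilon K\Omega f'(Z)v\bigr),
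\]
and consequently
\[
\varepsilon K\sum_{j\in\J}a_{j}h_{j}|f'(z_{j})|\le\|f(T)\|\le\max_{j\in\J}|f(z_{j})|+\varepsilon K\sum_{j\in\J}a_{j}h_{j}|f'(z_{j})| .
\]
Apply the right-hand inequality to $f(z)=d(\lambda)/(\lambda-z)$. By Lemma \ref{lem:sums}, $C_{E}(T)\le K$ if $\varepsilon$ is a sufficiently small absolute constant. The left-hand inequality with $f=p$ gives $C(T,m,n)\gtrsim K\Phi$.

\smallskip
\textit{Hilbert spaces.} We first show that, for an absolute constant $c_{0}\ge1$,
\begin{equation}\label{eq:c0}
\mathcal{C}_{E}^{H}(c_{0}K,N,m,n)\gtrsim K\min\{\Phi,K\}.
\end{equation}
If $N\le3$, the space above is two-dimensional. Passing to the Euclidean norm changes operator norms at most by the factor $\sqrt2$, and \eqref{eq:c0} follows.

Let $N\ge4$. Since $a_j\le1$, by discarding the smallest terms we may assume that
\[
2\#\J+2\le N,\qquad\min\{\Phi,K\}\lesssim\sum\nolimits_{\J}a_{j}\le K .
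\]
Choose $c_{j}\in\T$ with $c_{j}p'(z_{j})\ge0$. On $Y=\bigoplus_{\J}\C^{2}$ put
\[
S=\bigoplus_{j\in\J}\begin{pmatrix}z_{j}&h_{j}\\0&z_{j}\end{pmatrix},\qquad
x=\bigoplus_{j\in\J}\sqrt{Ka_{j}}\begin{pmatrix}0\\1\end{pmatrix},\qquad
y=\bigoplus_{j\in\J}\sqrt{Ka_{j}}\begin{pmatrix}\bar c_{j}\\0\end{pmatrix}.
\]
Then $\|x\|=\|y\|\le K$, $\langle x,y\rangle=0$ and
\[
\langle f(S)x,y\rangle=K\sum\nolimits_{\J}c_{j}a_{j}h_{j}f'(z_{j}).
\]
For $|\lambda|>1$, the $j$-th block of $R(\lambda,S)$ has norm at most $2/|\lambda-z_{j}|$. So Lemma \ref{lem:sums} shows that
\begin{equation}\label{eq:four}
\|R(\lambda,S)\|+\|R(\lambda,S)x\|+\|R(\lambda,S)^{*}y\|+|\langle R(\lambda,S)x,y\rangle|\lesssim K/d(\lambda).
\end{equation}

Let $X=\C\oplus Y\oplus\C$. Define $W_{1}:Y\to X$ and $W_{2}:X\to Y$ by
\[
W_{1}v=(\langle v,y\rangle,v,0),\qquad W_{2}(\alpha,v,\alpha')=v+\alpha' x,
\]
and put $T=W_{1}SW_{2}$. As $W_{2}W_{1}=I$, we have $T^{k}=W_{1}S^{k}W_{2}$ for $k\ge1$, and therefore
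\[
R(\lambda,T)=\lambda^{-1}(I-W_{1}W_{2})+W_{1}R(\lambda,S)W_{2}.
\]
For any operator $A$ on $Y$,
\[
|\langle Ax,y\rangle|\le\|W_{1}AW_{2}\|\le\|A\|+\|Ax\|+\|A^{*}y\|+|\langle Ax,y\rangle| .
\]
In particular $\|W_{1}W_{2}\|\le1+2K$. Together with \eqref{eq:four} and $d(\lambda)\le2|\lambda|$, this gives $C_{E}(T)\lesssim K$. Since $p(0)=0$, we also get
\[
\|p(T)\|\ge|\langle p(S)x,y\rangle|\gtrsim K\min\{\Phi,K\}.
\]
This proves \eqref{eq:c0}.

If $K\ge2c_{0}$, we apply \eqref{eq:c0} with $K/c_{0}$ in place of $K$ and use Lemma \ref{lem:geom}\ref{g5}. If $K<2c_{0}$, then $K\min\{\Phi,K\}\lesssim1$, and the operator $\xi I$ with $\xi\in E$ suffices.
\end{proof}

\begin{remark}
Theorem \ref{thmB} determines the order of $\mathcal{C}_{E}^{H}$ whenever $\Phi\lesssim K$. This covers the powers of Tadmor--Ritt operators for all $K\geq2$, $N\geq2$ and $n$. We do not determine $\mathcal{C}_{E}^{H}$ for larger $\Phi$, and there it can be of smaller order than $K\Phi$. Indeed, by \cite{Arnold}, a Kreiss operator on a Hilbert space satisfies $\|T^{n}\|=O(n^{1-\varepsilon})$ as $n\to\infty$, with $\varepsilon>0$ depending on its Kreiss constant.
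\end{remark}

\section{Further results}\label{sec:further}

\subsection{Special sets $E$}
\begin{corollary}
For $K\ge2$ and $2\le N\le\infty$, the estimates \eqref{eq:Rittcase} and \eqref{eq:finitecase} hold.
\end{corollary}
\begin{proof}
For $E=\{1\}$ we have $u(t)=2\min\{t,\pi\}$ and $\Psi(t)=2\log(1+n\min\{t,\pi\})$. Hence $\min\{\tau,\pi\}\asymp\min\{K,N,m\}/m$, and \eqref{eq:Rittcase} follows from Theorem \ref{thmB}.

Now let $\#E=q$ and $m=n$, and put $s=\max\{1,\min\{K,N/q\}\}$. Since $\T\setminus E$ has $q$ components, $\Psi(s/n)\le2q\log(1+s)$. If $\tau>s/n$, then $n\,u(\tau)\le N$ and $s<K$, so that $s\ge N/q$. In that case
\[
\Psi(\tau)-\Psi(s/n)\le n\,u(\tau)/s\le q .
\]
Thus $\Psi(\tau)\lesssim q\log(1+s)$ for every $n$. For large $n$ we have $u(t)=2qt$ on $[0,K/n]$. Then $n\tau\ge s/2$ and $\Psi(\tau)=2q\log(1+n\tau)\gtrsim q\log(1+s)$. This proves \eqref{eq:finitecase}.
\end{proof}

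\begin{remark}
The logarithm is a feature of thin sets. Suppose that $u(t)$ is comparable to $t^{1-\alpha}$ for $0<t\le1$, where $0<\alpha\le1$. The standard Cantor sets are examples. A dyadic summation shows that $\Psi(t)$ is comparable to $n^{\alpha}$ for all $t\ge1/n$. So the optimal bound for $\|T^{n}\|$ is $K\min\{N,n^{\alpha}\}$, up to constants depending on $E$. In particular it is linear in $K$.
\end{remark}

\begin{remark}
The monomials $z^{n}$ are bounded in the Besov algebra $B_{\infty,1}(\D)$. By Theorem \ref{thmA}, the bound of order $C(T)\log(1+C(T))$ for the Besov calculus in \cite[Theorem 6.1]{Sch} is therefore optimal as well, even on Hilbert spaces.
\end{remark}

\subsection{Arbitrary norms}
No geometric assumption on the space can improve the order of the power-bound.

\begin{theorem}
For every Banach space $X$ with $\dim X\ge2$ and every $K\ge1$,
\[
\sup\{Pb(T):T\text{ acts on }X,\ C(T)\le K\}\asymp K\left(1+\log\min\{K,\dim X\}\right).
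\]
\end{theorem}
\begin{proof}
The upper bound is contained in Theorem \ref{thmA}. By Auerbach's lemma and the Hahn--Banach theorem, for every finite $r\le\dim X$ there are biorthogonal systems $e_{1},\dots,e_{r}\in X$ and $e_{1}^{*},\dots,e_{r}^{*}\in X^{*}$ of unit vectors. The map $(t_{ij})\mapsto\sum t_{ij}\,e_{j}^{*}(\cdot)e_{i}$ is multiplicative. The norm of the image lies between $\max|t_{ij}|$ and $\sum|t_{ij}|$.

Put $a=K/19$ and $\ell=\lfloor\min\{a^{1/4},(\dim X-1)/2\}\rfloor$, and suppose first that $\ell\ge2$. Let $T$ be the image of the matrix of $T_{\ell,a}$, where we use the monomial basis of $Y$. For $|w|=1$, the entries of $V(w)-I$ have modulus at most $1$. The entries of $V(w)x$ and $V(w)^{*}y$ have modulus at most $\sum_{k}|\hat\kappa(k)|\le(\ell\,\hat g(0))^{1/2}\le\ell$. So \eqref{eq:res}, Lemma \ref{lem:V} and \eqref{eq:gest} give
\[
C(T)\le2+a+2M^{2}+4\sqrt a\,M\ell\le19a=K .
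\]
By \eqref{eq:corner}, $\|T^{\ell+1}\|\ge\frac a\pi\log\frac{\ell+1}{2}$, which has the required order.

If $\ell<2$, then $\min\{K,\dim X\}\lesssim1$, and we only need $Pb(T)\gtrsim K$. For $K\ge4$ take $T=\frac{K-2}{2}\,e_{2}^{*}(\cdot)e_{1}$, and for $K<4$ take $T=I$.
\end{proof}

\subsection{Analytic semigroups}
For a densely defined operator $A$ on $X$, put
\[
C_{\rm sec}(A)=\sup\nolimits_{\re\lambda>0}\|\lambda(\lambda I+A)^{-1}\|.
\]
This constant is finite if and only if $-A$ generates a bounded analytic semigroup. An upper bound of order $K\log K$ for that semigroup, where $K=C_{\rm sec}(A)$, follows from \cite{SchSG}. We show that this order is optimal, and we find the constant.

\begin{theorem}
As $K\to\infty$,
\[
\sup\left\{\|e^{-sA}\|:s>0,\ C_{\rm sec}(A)\le K\right\}=\frac K\pi\log K+O(K\log\log K).
\]
Here the supremum may be taken over all Banach spaces or over all finite-dimensional Hilbert spaces.
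\end{theorem}
\begin{proof}
Let $T=(I+\frac skA)^{-1}$, $w\in\D$ and $\lambda=1-w$. Then
\[
(1-w)(I-wT)^{-1}=\lambda I+w\lambda\left(\lambda I+\tfrac skA\right)^{-1},
\]
so $C(T)\le K+2$. Since $T^{k}\to e^{-sA}$ strongly as $k\to\infty$, Theorem \ref{thmA} gives the upper bound.

For the lower bound, let $a$ be large, $\ell=\lfloor a^{2}/(\log a)^{5}\rfloor$ and $A=I-T_{\ell,a}$. With $w=1/(1+\lambda)$,
\[
\lambda(\lambda I+A)^{-1}=(1-w)(I-wT_{\ell,a})^{-1}.
\]
By the maximum principle, it suffices to estimate this on the circle $|w-\frac12|=\frac12$. There $t=|1-w|\le1$ and $1-|w|^{2}=t^{2}$, so that
\[
t\|V(w)\|\le\min\{tM,2/t\}\le\sqrt{2M}.
\]
The maximum principle on $\D$, applied to the bounds of Lemma \ref{lem:V}, also gives $t|\langle V(w)x,y\rangle|\le1$ and $t\|V(w)x\|^{2}\le4M$.

Put $v=V(w)x$. From $\|v-x\|\le|w|\|v\|$ and \eqref{eq:moments} we get
\[
t^{2}\|v\|^{2}\le2\re\langle v,x\rangle\le2\Bigl|\sum\nolimits_{k\ge0}\hat g(k)w^{k}\Bigr|\le\frac{4\hat g(0)}{t}.
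\]
The last step is summation by parts, as $\hat g(k)$ decreases to $0$. Combining the two bounds for $v$ gives $t^{2}\|v\|^{2}\le4\sqrt{M\log\ell}$. The same argument applies to $V(w)^{*}y$. Hence, by \eqref{eq:res},
\[
C_{\rm sec}(A)\le1+a+\sqrt{2M}+4\sqrt a\,(M\log\ell)^{1/4}=a+O\left(\frac a{\log a}\right).
\]

Now let $s=\ell+1$, and let $\Xi$ be a Poisson variable with mean $s$. By \eqref{eq:corner}, the upper right entry of $e^{-sA}$ equals $a\,\mathbb{E}\,\hat g(\Xi-s)$. Since $\mathbb{E}|\Xi-s|\le\sqrt s$, formula \eqref{eq:g} and Jensen's inequality yield
\[
\|e^{-sA}\|\ge\frac a\pi\sum_{j=2}^{\ell}\frac{(j-\sqrt s)_{+}}{j^{2}}=\frac a{2\pi}\log\ell-O(a)=\frac a\pi\log a-O(a\log\log a).
\]
It remains to choose $a=K(1-c/\log K)$ with a sufficiently large absolute constant $c$.
\end{proof}

\end{document}
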